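\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\renewcommand{\leq}{\leqslant}
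\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Del Pezzo surfaces and the product formula]{Counting rational points on del Pezzo surfaces with the product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the upper bounds of Browning and Swarbrick Jones for rational points of bounded height on del Pezzo surfaces with a conic bundle structure, over any number field. It applies the product formula to the polar pairing of two points on a conic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

Fix a number field $k$, and let $X$ be a del Pezzo surface over $k$ of degree $4$, $3$ or $2$. Thus $X$ is non-singular and is, respectively, an intersection of two quadrics in $\PP^4$, a cubic surface in $\PP^3$, or a surface
\begin{equation}\label{eq:dp2}
w^2=G(x_1,x_2,x_3)
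\end{equation}
in $\PP(2,1,1,1)$, with $G$ a quartic form. An anticanonical height $H$ is provided by the usual height relative to $k$, which in the last case is applied to $[x_1,x_2,x_3]$. Write $U\subset X$ for the complement of the exceptional curves and, for $B\geq 1$, put
$$
N(U,k,B)=\#\{x\in U(k): H(x)\leq B\}.
$$
Batyrev and Manin \cite{BM} predict that this is $O_{\eps,X}(B^{1+\eps})$ for every $\eps>0$. Here and below, any implied constant may depend on $k$.

The purpose of this paper is to simplify the proofs of the bounds obtained by Browning and Swarbrick Jones \cite{BSJ} when $X$ is fibred in conics. The principal one is \cite[Thm.~1.1]{BSJ}, which reaches the predicted exponent.

\begin{theorem}\label{dp4}
Suppose that $X$ has degree $4$ and contains a non-singular conic defined over $k$. Then, for every $\eps>0$,
$$
N(U,k,B)=O_{\eps,X}(B^{1+\eps}).
$$
\end{theorem}

For $k=\QQ$ this was first shown by Salberger, in work presented in 2001. Over $\QQ$, Browning and Sofos \cite{BS} have since found the exact order of magnitude. The constant in \cite{BSJ} is ineffective, although a way round this is indicated in \cite[Rem.~2.5]{BSJ}. Glas and Hochfilzer \cite[Thm.~1.3]{GH} have given an effective proof, valid over all global fields of characteristic other than $2$. We shall consider only number fields, and we make no attempt to refine the factor $B^\eps$.

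The same argument gives the bounds in degrees $3$ and $2$. The first is due to Heath-Brown \cite{HB} over $\QQ$ and to Broberg \cite{Broberg} in general, and is proved again in \cite[Thm.~1.2]{BSJ}. The second is \cite[Thm.~1.3]{BSJ}.

\begin{theorem}\label{dp3}
Suppose that $X$ has degree $3$ and contains three coplanar lines defined over $k$. Then, for every $\eps>0$,
$$
N(U,k,B)=O_{\eps,X}(B^{4/3+\eps}).
$$
\end{theorem}

\begin{theorem}\label{dp2}
Suppose that $X$ has degree $2$ and contains a non-singular conic defined over $k$. Then, for every $\eps>0$,
$$
N(U,k,B)=O_{\eps,X}(B^{2+\eps}).
$$
\end{theorem}

The implied constants that we obtain in these three theorems are effective.

The upper bounds in \cite{BS,BSJ,GH} all rest on versions of an estimate of Browning and Heath-Brown \cite[Cor.~2]{BHB} for points on a conic. To prove it one covers the points by lattices and then appeals to the geometry of numbers, which in \cite{BSJ} means the ad\`elic form of Minkowski's second theorem. The estimate deteriorates when the discriminant of the conic is small. Hence a second argument is needed to sum it over the fibres, and this is where \cite{BSJ} uses the Thue--Siegel--Roth theorem.

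We dispense with both steps. If $[\xx]$ and $[\yy]$ are distinct points on a non-singular conic with matrix $\MM$, then $\xx^T\MM\yy\neq 0$. At each place we sort the points into a few classes, within which this number is small. By the product formula, two points of small height cannot share a class at every place. This shows that \emph{every} non-singular fibre, above a point $t\in\PP^1(k)$, contains
\begin{equation}\label{eq:pointwise}
\ll_{\eps,X} H(t)^\eps\left(1+\frac{B}{H(t)^2}\right)
\end{equation}
rational points of height at most $B$. The discriminant does not appear, and the sum over $t$ is immediate.

Several of the ideas are borrowed. The reduction to fibres of small height is the one in \cite{Broberg,BSJ,HB}. Our classes at the primes of bad reduction are analogous to the lattices of Heath-Brown \cite{HB} (see also \cite{HBconic}), and an auxiliary prime of good reduction is used in the proof of \cite[Thm.~6]{BHB}. The principle that nearby rational points of small height on a quadric must be orthogonal is the simplex lemma of Kleinbock and de Saxc\'e \cite{KS}. Repulsion between pairs of points has been used to bound counting functions by McKinnon \cite{McK} and by Tanimoto \cite{Tan}, who also considers conic bundles. What we add is Lemma~\ref{local}, which measures the pairing against $\MM^{-1}$ and treats the finite and infinite places alike.

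In Section~\ref{s:bundles} we deduce \eqref{eq:pointwise} from an estimate for a single conic. Theorems \ref{dp4}--\ref{dp2} are derived in Section~\ref{s:dp}, and the estimate for a conic is proved in Section~\ref{s:ternary}. Section~\ref{s:binary} is not needed for any of this. There we show that the method also gives a short proof of the general result on conic bundle torsors in \cite[Thm.~2.2]{BSJ}.

\section{Counting points on conic bundles}\label{s:bundles}

\subsection{Algebraic number theory}

Write $\fo$ for the ring of integers of $k$, $\Omega$ for its set of places and $\N$ for the ideal norm. For $\nu\in\Omega$, let $|\cdot|_\nu$ be the absolute value on $k_\nu$ extending the usual real or $p$-adic one. Put $\|\cdot\|_\nu=|\cdot|_\nu^{d_\nu}$, where $d_\nu$ is the local degree. When applied to a vector or a matrix, both symbols denote the maximum over the entries. The product formula states that $\prod_\nu\|a\|_\nu=1$ for $a\in k^*$. The height of a non-zero vector $\xx$ over $k$, or of the point $[\xx]$, is
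$$
H(\xx)=\prod_{\nu\in\Omega}\|\xx\|_\nu.
$$
It satisfies $H(\xx\otimes\yy)=H(\xx)H(\yy)$.

We use three classical facts.
\begin{itemize}
\item[(A)] There are $O(A^2)$ points of height at most $A$ in $\PP^1(k)$ (see \cite{Schanuel}).
\item[(B)] If $Y$ is large enough in terms of $k$, then more than $Y^{1/2}$ prime ideals have norm in $(Y,2Y]$. This follows from the prime ideal theorem \cite{Landau}.
\item[(C)] If $\mathfrak{a}$ is a product of $j$ distinct prime ideals, then $c^j\ll_{c,\eps}(\N\mathfrak{a})^\eps$ for any $c\geq 1$ and $\eps>0$. Indeed, $c\leq(\N\fp)^\eps$ for all but finitely many $\fp$.
\end{itemize}

\subsection{Conic bundles}

Let $\FF=(f_{ij})$ be a symmetric $3\times 3$ matrix of binary forms over $k$, and put $\Delta=\det\FF$. After clearing denominators we may always suppose that $f_{ij}\in\fo[u,v]$. For non-zero $\bt=(u,v)$, let $C_\bt\subset\PP^2$ be given by $\yy^T\FF(\bt)\yy=0$. We shall work under the hypothesis
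\begin{equation}\label{eq:rank}
\rank\FF(\bt)\geq 2\quad\text{for all non-zero }\bt\in\overline{k}^2.
\end{equation}
By the Nullstellensatz there are then $m\geq 1$ and a non-zero $\gamma\in\fo$ such that
\begin{equation}\label{eq:null}
\gamma u^m,\ \gamma v^m\in\langle\text{entries of }\adj\FF\rangle\subset\fo[u,v],
\end{equation}
where $\adj$ denotes the adjugate matrix.

Let $a_1,a_2,a_3,e$ be non-negative integers with
$$
a_1+a_2+a_3+e=2.
$$
We say that $\FF$ has \emph{type} $(a_1,a_2,a_3;e)$ if every non-zero $f_{ij}$ has degree $a_i+a_j+e$. (Such models are discussed by Frei, Loughran and Sofos \cite{FLS}.) In this case $\Delta$ is a form of degree $2(a_1+a_2+a_3)+3e=4+e$. For non-zero $\bt\in k^2$ we measure points $[\yy]\in C_\bt(k)$ by the height
$$
H_\bt(\yy)=\prod_{\nu\in\Omega}\max_{1\leq i\leq 3}\|\bt\|_\nu^{a_i}\|y_i\|_\nu.
$$

\subsection{Counting rational points}

The precise form of \eqref{eq:pointwise} is as follows.

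\begin{theorem}\label{fibre}
Let $\eps>0$. Suppose that $\FF$ has type $(a_1,a_2,a_3;e)$ and satisfies \eqref{eq:rank}. Then, for every $\bt\in k^2$ with $\Delta(\bt)\neq 0$,
$$
\#\{[\yy]\in C_\bt(k):H_\bt(\yy)\leq B\}\ll_{\eps,\FF}H(\bt)^\eps\left(1+\frac{B}{H(\bt)^2}\right).
$$
\end{theorem}

We deduce it from the next result, whose proof occupies Section~\ref{s:ternary}.

\begin{theorem}\label{conic}
Let $\eps>0$ and let $\MM\in\GL_3(k)$ be symmetric. For each $\nu\in\Omega$ let $g_\nu\in\GL_3(k_\nu)$ be a diagonal matrix, whose diagonal entries are units for all but finitely many $\nu$. Put $\MM_\nu=g_\nu^{-1}\MM g_\nu^{-1}$ and
$$
D=\prod_{\nu\in\Omega}\|\MM_\nu^{-1}\|_\nu,\qquad
W=\prod_{\nu\in\Omega}\|\MM_\nu\|_\nu\|\MM_\nu^{-1}\|_\nu.
$$
Then the number of $[\xx]\in\PP^2(k)$ with $\xx^T\MM\xx=0$ and $\prod_\nu\|g_\nu\xx\|_\nu\leq B$ is
$$
\ll_\eps W^\eps\left(1+\frac{B}{D^{1/2}}\right).
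$$
\end{theorem}

When every $g_\nu$ is the identity, $D$ is the height of the dual conic.

\begin{proof}[Proof of Theorem \ref{fibre}]
For each $\nu$ let $\lambda_\nu$ be a coordinate of $\bt$ of largest absolute value, and put $\bt_\nu=\bt/\lambda_\nu$. Then $|\bt_\nu|_\nu=1$ and $\prod_\nu\|\lambda_\nu\|_\nu=H(\bt)$. Take $\MM=\FF(\bt)$ and $g_\nu=\diag(\lambda_\nu^{a_1},\lambda_\nu^{a_2},\lambda_\nu^{a_3})$ in Theorem~\ref{conic}. We have $\prod_\nu\|g_\nu\yy\|_\nu=H_\bt(\yy)$ and
$$
\MM_\nu=\lambda_\nu^e\,\FF(\bt_\nu),\qquad
\MM_\nu^{-1}=\frac{\lambda_\nu^4}{\Delta(\bt)}\adj\FF(\bt_\nu).
$$
By \eqref{eq:null}, we have $|\gamma|_\nu\leq|\adj\FF(\bt_\nu)|_\nu\leq 1$ at the finite places and $|\adj\FF(\bt_\nu)|_\nu\asymp_\FF 1$ at the infinite places. The factor $\Delta(\bt)$ disappears from $D$ by the product formula. Hence $D\asymp_\FF H(\bt)^4$ and $W\ll_\FF H(\bt)^{4+e}$, which gives the result.
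\end{proof}

We close the section by stating the result to be proved in Section~\ref{s:binary}. Let $s$ be the number of infinite places and fix $c_0\geq 1$. Call a non-zero $\bt\in\fo^2$ \emph{reduced} if $\|\bt\|_\nu\leq c_0H(\bt)^{1/s}$ for all $\nu\mid\infty$. Let $\rr=(r_{i,\nu})$ be a family of real numbers $r_{i,\nu}\geq 1$, for $1\leq i\leq 3$ and $\nu\mid\infty$, and let $R$ be their product. We say that a point of $\PP^2(k)$ lies \emph{in the box} $\rr$ if it has a representative $\yy\in\fo^3$ with $\|y_i\|_\nu\leq r_{i,\nu}$ for all such $i$ and $\nu$.

\begin{theorem}\label{box}
Let $\eps>0$ and $A\geq 1$. Let $\FF$ be any symmetric $3\times3$ matrix of binary forms over $k$ for which $\Delta$ is a separable form of degree $n$. Consider the pairs $(\bt,y)$ in which $\bt$ is reduced, $A\leq H(\bt)<2A$, $\Delta(\bt)\neq 0$, and $y\in C_\bt(k)$ lies in the box $\rr$. Their number is
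$$
\ll_{\eps,\FF,c_0}A^{2+\eps}\left(1+\left(\frac{R}{A^n}\right)^{1/3}\right).
$$
The implied constant is effective if $n\leq 6$.
\end{theorem}

This contains \cite[Thm.~2.2]{BSJ}, since the set $Z_2$ used there consists of reduced vectors for a suitable $c_0=c_0(k)$.

\section{Counting points on del Pezzo surfaces}\label{s:dp}

\subsection{Summing over the fibres}

In this section implied constants may depend on $X$ and $\eps$. We are free to make linear changes of variables over $k$, since these alter the height by a bounded factor. The equations and morphisms below are those of \cite[\S 3]{BSJ}.

Let $f:X\to\PP^1$ be a non-constant morphism over $k$. We say that a matrix $\FF$ of some type $(a_1,a_2,a_3;e)$ is a \emph{model} for $f$ if the following holds. For every non-zero $\bt\in\overline{k}^2$ there is an isomorphism from $C_\bt$ to the fibre above $[\bt]$, which pulls $-K_X$ back to $\mathcal{O}(1)$. When $\bt\in k^2$, this isomorphism is defined over $k$ and pulls $H$ back to $H_\bt$.

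\begin{lemma}\label{sum}
If $f$ has a model, then for $A,B\geq 1$ we have
$$
\#\{x\in U(k):H(x)\leq B,\ H(f(x))\leq A\}\ll_f A^\eps(A^2+B).
$$
\end{lemma}

\begin{proof}
A line in $C_\bt$ gives a non-singular rational curve $L\subset X$ with $-K_X\cdot L=1$, and then $L^2=-1$ by adjunction. Thus the singular fibres do not meet $U$. Moreover no $C_\bt$ is a double line, because a fibre has self-intersection $0$. Hence \eqref{eq:rank} holds. By Theorem~\ref{fibre} and (A), the fibres with $2^j\leq H(\bt)<2^{j+1}$ contribute $O(2^{j\eps}(4^j+B))$ points. It remains to sum over the $j\geq 0$ with $2^j\leq A$.
\end{proof}

\subsection{Proof of Theorem \ref{dp4}}

Let $\Pi$ be the plane of the given conic. Both equations of $X$ restrict on $\Pi$ to multiples of the equation of the conic, so some non-trivial $k$-linear combination of them vanishes on $\Pi$. This combination has the shape $l_0l_1-l_2l_3$, for linear forms $l_i$ over $k$. A point of $X$ at which all the $l_i$ vanish would be singular. It follows that the $l_i$ are independent, since otherwise they would vanish on a line, and this line would meet $X$. Take $x_i=l_i$ for $0\leq i\leq 3$. Then $[0,0,0,0,1]\notin X$, and on completing the square we may write $X$ as
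$$
x_0x_1=x_2x_3,\qquad x_4^2=Q(x_0,x_1,x_2,x_3).
$$

Define morphisms $f_1,f_2:X\to\PP^1$ by
$$
f_1(x)=[x_0,x_2]=[x_3,x_1],\qquad f_2(x)=[x_0,x_3]=[x_2,x_1],
$$
using whichever expression is defined. For $x\in X(k)$ we have
$$
H(f_1(x))H(f_2(x))=H(x_0,x_1,x_2,x_3)\leq H(x).
$$
Interchanging $x_2$ and $x_3$ swaps $f_1$ and $f_2$, so it is enough to count the points with $H(f_1(x))\leq B^{1/2}$. The fibre of $f_1$ above $[u,v]$ consists of the points $[uy_1,vy_2,vy_1,uy_2,y_3]$ with
$$
Q(uy_1,vy_2,vy_1,uy_2)-y_3^2=0.
$$
This is a model of type $(1,1,0;0)$. Lemma~\ref{sum}, with $A=B^{1/2}$, completes the proof. \qed

\subsection{Proof of Theorem \ref{dp3}}

Take the plane of the three lines to be $x_0=0$. Then $X$ has an equation $L_1L_2L_3=x_0Q$ over $k$, where the $L_i$ are linear forms in $x_1,x_2,x_3$ and $Q$ is a quadratic form. As $X$ is non-singular, we get morphisms
$$
f_i(x)=[x_0,L_i]=[L_jL_l,Q],\qquad\{i,j,l\}=\{1,2,3\}.
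$$
On $U$ we have $x_0\neq 0$, and each entry of $(x_0,L_1)\otimes(x_0,L_2)\otimes(x_0,L_3)$ is $x_0$ times a quadratic form. Hence
$$
H(f_1(x))H(f_2(x))H(f_3(x))\ll H(x)^2.
$$
By symmetry it is enough to count the points with $H(f_1(x))\ll B^{2/3}$, and we may assume that $L_1=x_1$. The fibre of $f_1$ above $[u,v]$ consists of the points $[uy_1,vy_1,y_2,y_3]$ at which $vL_2L_3-uQ$ vanishes. This is a model of type $(1,0,0;1)$, and we apply Lemma~\ref{sum} with $A\asymp B^{2/3}$. \qed

\subsection{Proof of Theorem \ref{dp2}}

We begin with the normal form that is credited to Salberger in \cite{BSJ}. The given conic $C$ is a non-singular curve of genus $0$ with $-K_X\cdot C=2$. If $x_1,x_2,x_3$ were linearly dependent on $C$, then $C$ would lie in an anticanonical divisor, and would equal it on comparing degrees. This is impossible, since such a divisor has arithmetic genus $1$. Hence $x_1,x_2,x_3$ form a basis for the sections of $-K_X|_C$, and they embed $C$ as a plane conic $q_1=0$. Every section of $\mathcal{O}(2)$ on a plane conic comes from a quadratic form, so $w=q_3$ on $C$ for some quadratic form $q_3$ over $k$. Then $q_1$ divides $G-q_3^2$, and \eqref{eq:dp2} becomes
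$$
(w-q_3)(w+q_3)=q_1q_2.
$$

The forms $q_1,q_2,q_3$ have no common zero in $\PP^2$, because $G$ is non-singular. We therefore have morphisms
$$
f_1=[w-q_3,q_1]=[q_2,w+q_3],\qquad f_2=[w-q_3,q_2]=[q_1,w+q_3].
$$
On using \eqref{eq:dp2} to bound $w$ at each place, we find that
$$
H(f_1(x))H(f_2(x))=H(w-q_3,q_1,q_2,w+q_3)\ll H(x)^2.
$$
By symmetry it is enough to count the points with $H(f_1(x))\ll B$. The fibre of $f_1$ above $[u,v]$ is given by $v(w-q_3)=uq_1$ and $vq_2=u(w+q_3)$. One of these equations determines $w$, and the other then reads
$$
u^2q_1+2uvq_3-v^2q_2=0.
$$
This is a model of type $(0,0,0;2)$, and we apply Lemma~\ref{sum} with $A\asymp B$. \qed

\section{Ternary forms}\label{s:ternary}

It remains to prove Theorem~\ref{conic}.

\subsection{Points on a conic over a local field}

\begin{lemma}\label{local}
Let $\nu\in\Omega$, let $\MM\in\GL_3(k_\nu)$ be symmetric, and put $\kappa=|\MM|_\nu|\MM^{-1}|_\nu$. Let $C$ be the conic $\xx^T\MM\xx=0$.
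\begin{itemize}
\item[(i)] The set $C(k_\nu)$ can be divided into $O(\log(2+\kappa))$ classes, such that any $[\xx],[\yy]$ in the same class satisfy
$$
|\xx^T\MM\yy|_\nu\ll\frac{|\xx|_\nu|\yy|_\nu}{|\MM^{-1}|_\nu}.
$$
Both implied constants are absolute.
\item[(ii)] Suppose that $\nu$ is finite, with residue field of odd order $q$, and that $\kappa=1$. Then $C(k_\nu)$ can be divided into at most $q+1$ classes, such that any $[\xx],[\yy]$ in the same class satisfy
$$
\|\xx^T\MM\yy\|_\nu\leq\frac{\|\xx\|_\nu\|\yy\|_\nu}{q^2\,\|\MM^{-1}\|_\nu}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We drop the subscript $\nu$ and extend $|\cdot|$ to an algebraic closure of $k_\nu$. Scale $\MM$ so that $|\MM^{-1}|=1$. Then $|\MM|=\kappa$, and $\kappa\geq 1/3$ because $\MM\MM^{-1}$ is the identity. Put $Q(\xx)=\xx^T\MM\xx$, and represent each point of $C(k_\nu)$ by a vector with $|\xx|=1$.

(i) Some entry of $\MM^{-1}$ has absolute value $1$, and $|2|\geq 1/2$. By polarisation there is a vector $\cc$, either a standard basis vector $\ee_i$ or a sum $\ee_i+\ee_j$, with $|\cc^T\MM^{-1}\cc|\geq 1/6$. Put $\beta=(\cc^T\MM^{-1}\cc)^{-1}$, so that $|\beta|\leq 6$. The matrix $\MM-\beta\cc\cc^T$ annihilates $\MM^{-1}\cc$, and so its quadratic form is singular. Over the algebraic closure we therefore have
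\begin{equation}\label{eq:split}
Q(\xx)=L(\xx)L'(\xx)+\beta(\cc^T\xx)^2,
\end{equation}
for linear forms $L=\sum l_ix_i$ and $L'=\sum l_i'x_i$. After rescaling these forms and relabelling the variables, we may assume that $l_1=1$ and $|l_2|,|l_3|\leq 1$. The coefficients of $LL'$ have absolute value $O(\kappa)$, and they include $l_1'$ and $l_j'+l_jl_1'$ for $j=2,3$. Thus $|l_i'|\ll\kappa$ for all $i$. It follows that every point of $C(k_\nu)$ satisfies
$$
|L(\xx)|\leq 3,\qquad|L'(\xx)|\ll\kappa,\qquad|L(\xx)L'(\xx)|\ll 1,
$$
the last bound coming from \eqref{eq:split}.

Put the points with $|L(\xx)|\leq 1/\kappa$ into one class, and sort the others by the dyadic interval containing $|L(\xx)|$. This makes $O(\log(2+\kappa))$ classes. If $\xx,\yy$ lie in the first class then $|L(\xx)L'(\yy)|\ll\kappa^{-1}\kappa=1$. If they share any other class then $|L(\xx)L'(\yy)|\leq 2|L(\yy)L'(\yy)|\ll 1$. In both cases the same is true with $\xx$ and $\yy$ interchanged. Hence
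$$
2\,\xx^T\MM\yy=L(\xx)L'(\yy)+L(\yy)L'(\xx)+2\beta(\cc^T\xx)(\cc^T\yy)
$$
has absolute value $O(1)$, as required.

(ii) Here $\MM$ and $\MM^{-1}$ are both integral. Thus $C$ reduces to a non-singular conic over the residue field, which has $q+1$ points. Sort the points of $C(k_\nu)$ by their reductions. If $[\xx]$ and $[\yy]$ have the same reduction, then after multiplying $\yy$ by a unit we have $\|\xx-\yy\|\leq q^{-1}$. Since $2\,\xx^T\MM\yy=-Q(\xx-\yy)$, this gives $\|\xx^T\MM\yy\|\leq q^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{conic}}

Put $\kappa_\nu=|\MM_\nu|_\nu|\MM_\nu^{-1}|_\nu$, so that $W=\prod_\nu\kappa_\nu^{d_\nu}$. We have $\kappa_\nu\geq 1/3$ at the infinite places and $\kappa_\nu\geq 1$ at the finite places. Let $S$ consist of the infinite places, the places above $2$, and the places with $\kappa_\nu>1$. At a finite place with $\kappa_\nu>1$, the number $\kappa_\nu^{d_\nu}$ is at least the norm of the corresponding prime ideal. The product of the prime ideals in $S$ thus has norm $O(W)$, and (C) yields
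\begin{equation}\label{eq:S}
c^{\#S}\ll_{c,\eps}W^\eps\qquad(c\geq 1).
\end{equation}

Let $\fp\notin S$ be a prime ideal of norm $q$, to be chosen shortly. If $[\xx]$ is one of the points to be counted, then $[g_\nu\xx]$ lies on the conic with matrix $\MM_\nu$. Sort the points according to the classes of $[g_\nu\xx]$ given by Lemma~\ref{local}(i) for all $\nu\in S$, and by Lemma~\ref{local}(ii) for $\nu=\fp$. Since $\log(2+\kappa_\nu)\ll_\eps\kappa_\nu^{\eps d_\nu}$, it follows from \eqref{eq:S} that the total number of classes is $O_\eps(qW^{2\eps})$.

Suppose that $[\xx]\neq[\yy]$ lie in the same class. Then $\xx^T\MM\yy\neq 0$, since otherwise the conic would contain the line joining them. At every place we have $\xx^T\MM\yy=(g_\nu\xx)^T\MM_\nu(g_\nu\yy)$. For $\nu\in S\cup\{\fp\}$ we bound this by Lemma~\ref{local}. At the remaining places $\kappa_\nu=1$, and the ultrametric inequality gives
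$$
\|\xx^T\MM\yy\|_\nu\leq\frac{\|g_\nu\xx\|_\nu\|g_\nu\yy\|_\nu}{\|\MM_\nu^{-1}\|_\nu}.
$$
The product formula now shows that
$$
1=\prod_{\nu\in\Omega}\|\xx^T\MM\yy\|_\nu\leq\frac{c_1^{2\#S}B^2}{q^2D},
$$
where $c_1\geq 1$ depends only on $k$. In other words $q\leq T$, where $T=c_1^{\#S}B/D^{1/2}$.

By (B) we can choose $\fp\notin S$ with $T<q\ll T+(\#S)^2$. Each class then contains at most one point. Moreover $q\ll_\eps W^\eps(1+B/D^{1/2})$, by \eqref{eq:S}. The number of points is therefore $O_\eps(W^{3\eps}(1+B/D^{1/2}))$. This proves Theorem~\ref{conic}, and with it Theorems \ref{dp4}--\ref{dp2}. \qed

\section{Boxes and sums involving binary forms}\label{s:binary}

In this section we prove Theorem~\ref{box}, allowing implied constants to depend on $\eps$, $\FF$ and $c_0$. If $\adj\FF$ vanishes at a point, then so do $\Delta$ and both its partial derivatives. The separability of $\Delta$ therefore implies \eqref{eq:rank} and \eqref{eq:null}.

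Let $\mathcal{A}$ be the set of reduced $\bt=(u,v)$ with $A\leq H(\bt)<2A$ and $\Delta(\bt)\neq 0$. Since $\prod_{\nu\mid\infty}\|\bt\|_\nu=H(\bt)\N\langle u,v\rangle$, any $\bt\in\mathcal{A}$ satisfies
\begin{equation}\label{eq:reduced}
\N\langle u,v\rangle\ll 1,\qquad\|\bt\|_\nu\asymp A^{1/s}\quad(\nu\mid\infty).
\end{equation}
If $\bt$ and $\lambda\bt$ both belong to $\mathcal{A}$, then $\lambda$ generates one of $O(1)$ fixed fractional ideals and has bounded conjugates. Thus a point of $\PP^1(k)$ has $O(1)$ representatives in $\mathcal{A}$. Put $Z(\bt)=\N\langle\Delta(\bt)\rangle$, so that $1\leq Z(\bt)\ll A^n$. Theorem~\ref{box} follows at once from (A) and the next two lemmas.

\begin{lemma}\label{onebox}
For $\bt\in\mathcal{A}$, the number of points of $C_\bt(k)$ in the box $\rr$ is
$$
\ll A^\eps\bigl(1+(R/Z(\bt))^{1/3}\bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $\eps\leq 1/6$. Apply Theorem~\ref{conic} with $\MM=\FF(\bt)$ and $B=1$, taking $g_\nu=\diag(r_{i,\nu}^{-1/d_\nu})$ at the infinite places and the identity elsewhere. Write $Z=Z(\bt)$, and split $D=D_0D_\infty$ and $W=W_0W_\infty$ into their finite and infinite parts.

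By \eqref{eq:null} and \eqref{eq:reduced}, the entries of $\adj\MM$ generate an integral ideal of bounded norm. Hence $D_0\asymp Z$ and $W_0\leq D_0\ll A^n$. At the infinite places we use the identity $\MM_\nu=\det(\MM_\nu)\adj(\MM_\nu^{-1})$. Since $\prod_{\nu\mid\infty}\|\det\MM_\nu\|_\nu=R^2Z$, it gives $1\ll W_\infty\ll R^2ZD_\infty^3$. Therefore
$$
W^\eps D^{-1/2}\ll A^{n\eps}\,W_\infty^{\eps-1/6}(R/Z)^{1/3}\ll A^{n\eps}(R/Z)^{1/3}.
$$
Finally, all $r_{i,\nu}\geq 1$, so that $W\leq R^2H(\MM)H(\adj\MM)\ll A^{O(1)}(R/Z)^2$. This gives $W^\eps\ll A^{O(\eps)}(1+(R/Z)^{1/3})$, and the lemma follows on adjusting $\eps$.
\end{proof}

\begin{lemma}\label{binary}
We have $\sum_{\bt\in\mathcal{A}}Z(\bt)^{-1/3}\ll A^{2-n/3+\eps}$, with an effective implied constant if $n\leq 6$.
\end{lemma}

\begin{proof}
By (A) we may assume that $n\geq 1$. For $t=[\bt]$ put
$$
\delta_\nu(t)=\frac{\|\Delta(\bt)\|_\nu}{\|\bt\|_\nu^n},\qquad
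\delta(t)=\prod_{\nu\mid\infty}\delta_\nu(t).
$$
We have $\delta(t)\asymp Z(\bt)/A^n$ for $\bt\in\mathcal{A}$. It is therefore enough to show that $\sum\delta(t)^{-1/3}\ll A^{2+\eps}$, the sum being over the points $t$ represented in $\mathcal{A}$. These points satisfy $\delta(t)\gg A^{-n}$ and $A^{-n}\ll\delta_\nu(t)\ll 1$ for $\nu\mid\infty$.

Define $\rho_\nu(t,t')=|uv'-u'v|_\nu/(|\bt|_\nu|\bt'|_\nu)$. For $\nu\mid\infty$ we embed $k_\nu$ in $\CC$, and $\rho_\nu$ is then comparable to the chordal metric on $\PP^1(\CC)$. The roots of $\Delta$ are distinct, so $\delta_\nu(t)\asymp\rho_\nu(t,\alpha_\nu)^{d_\nu}$, where $\alpha_\nu$ is a root nearest to $t$. Sort the points $t$ by the roots $\alpha_\nu$ and the dyadic intervals containing the $\delta_\nu(t)$, for $\nu\mid\infty$. This makes $O((\log 2A)^s)$ classes.

Fix a class, and let $\delta\ll 1$ be the value of $\delta(t)$ at one of its members. Suppose that $t\neq t'$ lie in this class and have the same reduction modulo a prime ideal of norm $q$. The product formula and the triangle inequality give
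$$
\frac{1}{4A^2}\leq\frac{1}{H(t)H(t')}=\prod_{\nu\in\Omega}\rho_\nu(t,t')^{d_\nu}\ll\frac{\delta}{q}.
$$
By (B) we can choose $q\ll 1+\delta A^2$ for which this is impossible. The class then has at most $q+1$ members, and it contributes $O(\delta^{-1/3}+A^2)$ to the sum. This is acceptable provided that $\delta\gg A^{-6}$, which settles the case $n\leq 6$.

For $n>6$ we follow \cite{BSJ} in appealing to Roth's theorem over $k$ \cite[Ch.~7, Thm.~1.1]{Lang}. This implies that, given algebraic numbers $\theta_\nu\in\CC$ for $\nu\mid\infty$, one has
$$
\prod_{\nu\mid\infty}\min\{1,|\xi-\theta_\nu|_\nu^{d_\nu}\}\geq H(\xi,1)^{-3}
$$
for all but finitely many $\xi\in k$. A fixed linear change of variables alters $H(t)$ and $\delta(t)$ by bounded factors, so we may assume that $[1,0]$ is not a root of $\Delta$. For each root $[\theta,1]$ we have $\rho_\nu([\xi,1],[\theta,1])\gg\min\{1,|\xi-\theta|_\nu\}$. Applying Roth's theorem to each of the finitely many choices of roots, we obtain $\delta(t)\gg H(t)^{-3}$ for every $t\in\PP^1(k)$ which is not a root of $\Delta$. This is more than enough.
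\end{proof}

\begin{rem}
For large $n$, Theorem~\ref{box} itself implies a Diophantine approximation bound with an exponent independent of $n$, so an input of this kind is unavoidable. Take $k=\QQ$ and the conics $y_1^2-y_2^2=P(u,v)y_3^2$, where $P$ is a separable integral form of even degree $n$. Fix a primitive $\bt$ with $h=P(\bt)\neq 0$, and put $A=H(\bt)$. The coprime integers $|a|\leq|h|^{1/2}Y$ and $|b|\leq Y$ give $\gg|h|^{1/2}Y^2$ points $[a^2+hb^2,a^2-hb^2,2ab]$ on $C_\bt$, lying in a box with $R\asymp|h|^{5/2}Y^6$. On letting $Y\to\infty$, Theorem~\ref{box} yields $|P(\bt)|\gg H(\bt)^{n-6-3\eps}$. This issue does not arise in Theorem~\ref{fibre}, where the height is matched to the degrees of the $f_{ij}$.
\end{rem}

\end{document}
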